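\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Large metastable drops]{Existence and nonexistence of large metastable drops in the liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of the perimeter and the Riesz energy with kernel $|x|^{-\alpha}$, $\alpha<2$, has no minimizer in $\R^n$ at large volume. We study whether it has local minimizers. For $n\geq3$, $0<\alpha\leq1$ and $(n,\alpha)\neq(3,1)$, we prove that there is no stable critical set of large volume. For $n=2$, $0<\alpha<1$, and for $n=3$, $1<\alpha<2$, we prove that local minimizers exist for every large volume. Thus the Coulomb exponent is the threshold in $\R^3$. At the threshold we show that no set of large volume $m$ is minimal under all perturbations of volume $C/\log m$.
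\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix $n\geq2$ and $0<\alpha<n-1$. The liquid drop energy of a measurable set $F\subset\R^n$ is
\begin{equation}\label{energy}
\E(F)=P(F)+D(F),\qquad D(F)=\frac12\int_F\int_F\frac{dx\,dy}{|x-y|^{\alpha}},
\end{equation}
where $P$ is the perimeter. It is studied under the constraint $|F|=m$. The case $(n,\alpha)=(3,1)$ is Gamow's model of the atomic nucleus. In the fission theory of Bohr and Wheeler \cite{BW39}, a heavy nucleus is not a minimizer of $\E$. It is a local minimizer, protected by an energy barrier, and for the ball this barrier disappears at $m=10$.

Under dilations we have
\begin{equation}\label{scaling}
\E(RF)=R^{n-1}\big(P(F)+R^{n+1-\alpha}D(F)\big),
\end{equation}
so the repulsion gains importance as the volume grows. The following facts are known.
\begin{itemize}
\item[(a)] For small $m$, the minimizers are the balls \cite{KM13,KM14,BC14,FFMMM}.
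\item[(b)] For large $m$ there is no minimizer if $\alpha<2$ \cite{KM13,KM14,LO14} or $\alpha=2$ \cite{FN21}.
\item[(c)] For $(n,\alpha)=(3,1)$, Chodosh and Gianocca \cite{CG26} proved that balls minimize up to $m_*\approx3.51$ and that no minimizer exists beyond $m_*$. Gao and Zhang \cite{GZ26} obtained the corresponding statement for $\alpha$ near $1$.
\item[(d)] The ball is a local minimizer below an explicit volume and is unstable above it \cite{BC14,FFMMM}.
\end{itemize}

Critical sets are much more plentiful than minimizers. In the Coulomb case there are branches bifurcating from balls \cite{Fr19,DGM26}, as well as tori \cite{RW11} and necklaces \cite{DMZ} of arbitrarily large volume. For the Newtonian kernel and weak repulsion, Julin \cite{Ju17} proved a uniqueness result for stable critical sets. At large volume, the proofs of (b) give no information on stability, because they cut a set into large pieces and move these far apart. This leaves the following question, which to our knowledge has been open for every $\alpha<2$:
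\begin{center}
\emph{Does $\E$ have local minimizers of arbitrarily large volume?}
\end{center}

We now fix the terminology. For $\delta>0$, a set $E$ of finite energy is a \emph{$\delta$-minimizer} if $\E(E)\leq\E(F)$ whenever $|F|=|E|$ and $|F\Delta E|\leq\delta$. It is a \emph{local minimizer} if it is a $\delta$-minimizer for some $\delta>0$. A \emph{drop} is a bounded open set $E$, not necessarily connected, whose boundary $\Sigma$ is of class $C^3$. We write $\nu$ for the outer normal, $A$ for the second fundamental form and $H=\operatorname{tr}A$, which is positive for balls. We also set
\[
K(x)=|x|^{-\alpha},\qquad v(x)=\int_EK(x-y)\,dy .
\]
A drop is \emph{critical} if for some constant $\mu$,
\begin{equation}\label{EL}
H+v=\mu\quad\text{on }\Sigma .
\end{equation}
A critical drop is \emph{stable} if
\begin{equation}\label{Q}
Q(u):=\int_\Sigma\big(|\nabla_\Sigma u|^2-|A|^2u^2+u^2\,\partial_\nu v\big)+\int_\Sigma\int_\Sigma K(x-y)u(x)u(y)\geq0
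\end{equation}
for all $u\in H^1(\Sigma)$ with $\int_\Sigma u=0$. For $n\leq7$, every local minimizer is a stable drop (Proposition \ref{prop-BC}).

Our first result gives a positive answer in two ranges where, by (b), there are no global minimizers.

\begin{thm}\label{thm-ex}
Let $n=2$ and $0<\alpha<1$, or let $n=3$ and $1<\alpha<2$. There is $m_1=m_1(n,\alpha)$ such that for every $m\geq m_1$, some spherical shell $\{R_1<|x|<R_2\}$ of volume $m$ is a local minimizer of $\E$.
\end{thm}

The second result gives a negative answer, with no assumption on the topology, perimeter or diameter of the drop.

\begin{thm}\label{thm-non}
Let $n\geq3$, $0<\alpha\leq1$ and $(n,\alpha)\neq(3,1)$. There is $m_2=m_2(n,\alpha)$ such that no stable drop has volume $m\geq m_2$. In particular, if $n\leq7$, there is no local minimizer of volume $m\geq m_2$.
\end{thm}

\begin{rem}
In $\R^3$, the two theorems answer the question for all $\alpha\in(0,2)\setminus\{1\}$: large local minimizers exist if and only if $\alpha>1$. For $0<\alpha<1$, they show in every dimension that large stable drops exist if and only if $n=2$.
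\end{rem}

Gamow's model lies exactly at the threshold. To state what we prove there, call a drop \emph{star-shaped about a line} if $\pi(x-x_0)\cdot\nu\geq0$ on $\Sigma$, where $x_0$ lies on the line and $\pi$ is the projection onto the orthogonal plane. This class contains all solids of revolution whose cross-sections are discs, and in particular the dumbbell shapes of fission theory.

\begin{thm}\label{thm-coul}
Let $(n,\alpha)=(3,1)$. There are absolute constants $m_3,c,C>0$ such that the following hold for $m\geq m_3$.
\begin{itemize}
\item[(i)] There is no $\delta$-minimizer of volume $m$ with $\delta\geq C/\log m$.
\item[(ii)] No stable drop of volume $m$ is star-shaped about a point or about a line.
\item[(iii)] Every stable drop of volume $m$ satisfies $P\geq c\,m(\log m)^{1/3}$. Along any sequence of stable drops with $m\to\infty$, we have $D/P\to2$.
\end{itemize}
\end{thm}

\begin{rem}
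By (i), for each fixed $\delta>0$ Gamow's model has no $\delta$-minimizer of large volume. However, Theorem \ref{thm-coul} falls short of Theorem \ref{thm-non}. We do not exclude large stable Coulomb drops which consist mostly of thin films and whose radius of minimality tends to zero. Remark \ref{rem-shell} explains the difficulty.
\end{rem}

The starting point of the nonexistence proof is an idea of Li and Yang \cite{LY25}. Hyperbolic space has no dilations, and they replace them by the stretch $\Phi_\lambda(x',x_n)=(x',\lambda x_n)$ of the half-space model. This map multiplies every volume by the same factor and distorts both terms of the energy in a controlled way. We use such one-directional stretches in $\R^n$ \emph{together with} dilations. The dilation computes $\mu$. The stretch, normalized to preserve volume, expanded to second order and averaged over its axis, bounds $D$ by $P$. For the ball this is the classical ellipsoidal test of \cite{BW39}. Averaging second variations goes back to Lawson and Simons \cite{LS73}, and Kalaj \cite{Ka26} recently used volume-preserving stretches in this way for the isoperimetric problem in rank one symmetric spaces.

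The two deformations show that $H$ is comparable to $\mu$ next to a fixed fraction of the volume, unless $(n,\alpha)=(3,1)$. A covering argument shows that $\mu\to\infty$ as $m\to\infty$. It is modelled on the diameter estimates in \cite{KM14,LY25}, with the inequality $H\leq\mu$ in place of their density bounds. At the length scale $1/\mu$ the repulsion then becomes negligible, and the drop has a Rayleigh--Plateau instability.

Shells and rings have been studied for Newtonian kernels in \cite{Wo73,Re09,KR09}. The point of Theorem \ref{thm-ex} is their stability in the stated ranges, which we prove for all spherical harmonics at once.

In \S\ref{sec-pre} we recall the variation formulas and compute the effect of a stretch. In \S\ref{sec-basic} we show that a stable drop is connected and estimate its multiplier. Theorems \ref{thm-ex}, \ref{thm-non} and \ref{thm-coul} are proved in \S\ref{sec-ex}, \S\ref{sec-non} and \S\ref{sec-coul}. The appendix contains the estimates on the sphere needed in \S\ref{sec-ex}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $\alpha$.

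\section{Preliminaries}\label{sec-pre}
\subsection{First and second variation}
We use the following results of Bonacini and Cristoferi \cite[Theorems 2.7, 2.8 and \S3]{BC14}.

\begin{prop}\label{prop-BC}
Let $n\geq2$ and $0<\alpha<n-1$.
\begin{itemize}
\item[(i)] If $n\leq7$, every local minimizer agrees almost everywhere with a stable drop.
\item[(ii)] If $E$ is a critical drop and $\Psi_t$ is the flow of a smooth divergence-free field $X$, then $\frac{d^2}{dt^2}\big|_{t=0}\E(\Psi_tE)=Q(X\cdot\nu)$.
\item[(iii)] Let $E$ be a critical drop. If $Q(u)>0$ for every nonzero $u\in H^1(\Sigma)$ that is $L^2$-orthogonal to $1,\nu_1,\dots,\nu_n$, then $E$ is a local minimizer.
\end{itemize}
\end{prop}

The same notions apply to $P+\gamma D$ with $\gamma>0$, after replacing $K$ by $\gamma K$. By \eqref{scaling}, $E$ is critical, stable or locally minimizing for $P+\gamma D$ exactly when $\gamma^{1/(n+1-\alpha)}E$ has the same property for $\E$.

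The operator associated with $Q$ is
\[
Lu=-\Delta_\Sigma u-|A|^2u+u\,\partial_\nu v+\int_\Sigma K(\cdot-y)u(y).
\]

\begin{lem}\label{lem-id}
A critical drop of volume $m$ satisfies $L\nu_i=0$ for $1\leq i\leq n$, and
\begin{equation}\label{virial}
n\mu m=(n-1)P+(2n-\alpha)D .
\end{equation}
\end{lem}
\begin{proof}
The Codazzi equation and \eqref{EL} give $\Delta_\Sigma\nu+|A|^2\nu=\nabla_\Sigma H=-\nabla_\Sigma v$. The divergence theorem gives $\int_\Sigma K(\cdot-y)\nu(y)=-\nabla v$. Hence $L\nu=0$. For \eqref{virial}, multiply \eqref{EL} by $x\cdot\nu$ and integrate. The three terms are the derivatives of $P$, $D$ and $\mu|E|$ under dilation.
\end{proof}

\begin{lem}\label{lem-two}
On a stable drop there are no nonnegative Lipschitz functions $u_1,u_2$ with disjoint supports such that $Q(u_1)<0$ and $Q(u_2)<0$.
\end{lem}
\begin{proof}
Otherwise, normalize them so that $\int_\Sigma u_1=\int_\Sigma u_2$. Since $K>0$, we get $Q(u_1-u_2)\leq Q(u_1)+Q(u_2)<0$, which contradicts stability.
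\end{proof}

\subsection{One-directional stretches}
For $\theta\in\Sp^{n-1}$ and $\lambda>0$, let $\Phi_{\lambda,\theta}(x)=x+(\lambda-1)(x\cdot\theta)\theta$. Its Jacobian equals $\lambda$. Hence
\[
\Psi_{t,\theta}=\ee^{-t/n}\,\Phi_{\ee^t,\theta}=\exp(tS),\qquad S=\theta\otimes\theta-\tfrac1nI,
\]
is a volume-preserving flow. We write $\langle\cdot\rangle$ for the mean over $\theta\in\Sp^{n-1}$.

\begin{prop}\label{prop-stretch}
For every drop $E$,
\[
\Big\langle\frac{d^2}{dt^2}\Big|_{t=0}\E(\Psi_{t,\theta}E)\Big\rangle=\frac{2(n-1)}{n^2(n+2)}\big((n+1)P(E)-\alpha(n-\alpha)D(E)\big).
\]
\end{prop}
\begin{proof}
With $\omega=(x-y)/|x-y|$, we have
\[
P(\Psi_{t,\theta}E)=\int_\Sigma|\exp(-tS)\nu|,\qquad
D(\Psi_{t,\theta}E)=\frac12\int_E\int_E\frac{|\exp(tS)\omega|^{-\alpha}}{|x-y|^{\alpha}}\,dx\,dy .
\]
For any unit vector $\omega$ and any $p\in\R$,
\[
\frac{d^2}{dt^2}\Big|_{t=0}|\exp(\pm tS)\omega|^p=2p|S\omega|^2+p(p-2)(\omega\cdot S\omega)^2 .
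\]
From $\langle(\omega\cdot\theta)^2\rangle=\frac1n$ and $\langle(\omega\cdot\theta)^4\rangle=\frac3{n(n+2)}$ we obtain
\[
\langle|S\omega|^2\rangle=\frac{n-1}{n^2},\qquad\langle(\omega\cdot S\omega)^2\rangle=\frac{2(n-1)}{n^2(n+2)} .
\]
The mean of the second derivative is therefore $\frac{2(n-1)}{n^2(n+2)}\,p(n+p)$. Now take $p=1$ and $p=-\alpha$.
\end{proof}

\section{Basic properties of stable drops}\label{sec-basic}
In this section $n\geq3$, $0<\alpha\leq1$, and $E$ is a stable drop of volume $m$. Put
\[
\kappa=\frac1n\Big(n-1-\frac{n+1}{n-\alpha}\Big).
\]
Since $(n-1)(n-\alpha)\geq(n-1)^2\geq n+1$, we have $\kappa\geq0$, with equality only for $(n,\alpha)=(3,1)$.

\begin{prop}\label{prop-mean}
We have
\begin{equation}\label{muP}
\frac{n-1}{n}P\leq\mu m\leq CP,
\end{equation}
\begin{equation}\label{mean}
\int_E(\mu-v)\,dx=\mu m-2D=\frac{(n-1)P-\alpha D}{n}\geq\kappa P .
\end{equation}
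\end{prop}
\begin{proof}
Propositions \ref{prop-BC}(ii) and \ref{prop-stretch} give $\alpha(n-\alpha)D\leq(n+1)P$. Combine this with \eqref{virial} and $\int_Ev=2D$.
\end{proof}

The next statement is a version of Earnshaw's theorem.

\begin{prop}\label{prop-conn}
The drop $E$ is connected.
\end{prop}
\begin{proof}
The components of $E$ are finite in number and have disjoint closures. Let $E_1$ be the one whose closure contains a point of $\overline E$ farthest from the origin, and suppose that $E_2=E\setminus E_1$ is nonempty. Then $\overline{E_1}$ lies in the unbounded component $U$ of $\R^n\setminus\overline{E_2}$. Let $v_2$ be the potential of $E_2$.

Define $u_i=\nu_i$ on $\partial E_1$ and $u_i=0$ on $\partial E_2$. These functions have mean zero. By Lemma \ref{lem-id}, on $\partial E_1$ we have
\[
Lu_i=-\int_{\partial E_2}K(\cdot-y)\nu_i(y)=\partial_iv_2 .
\]
Consequently
\[
0\leq\sum_iQ(u_i)=\int_{E_1}\Delta v_2=\alpha(\alpha+2-n)\int_{E_1}\int_{E_2}|x-y|^{-\alpha-2}\,dx\,dy .
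\]
This is impossible unless $(n,\alpha)=(3,1)$.

In that case $Q(u_i)=0$ for each $i$. Since $Q\geq0$ on functions of mean zero, each $Lu_i$ is constant. So the harmonic field $\nabla v_2$ is constant on $\partial E_1$, hence on $E_1$, and hence on $U$ by analyticity. This contradicts the facts that $v_2>0$ and $v_2\to0$ at infinity.
\end{proof}

\begin{prop}\label{prop-mu}
If $m\geq C$, then $\mu^n\geq c\log m$.
\end{prop}
\begin{proof}
By \eqref{muP}, $\mu>0$. Let $\rho=1/\max\{\mu,1\}$, and let $E_\rho$ be the open $\rho$-neighbourhood of $E$. A point at distance $t\in(0,\rho)$ from $E$ has the form $y+t\nu(y)$, where the principal curvatures at $y\in\Sigma$ satisfy $1+t\kappa_i\geq0$. Since $H\leq\mu$, the Jacobian of the normal map at such a point is
\[
\prod_i(1+t\kappa_i)\leq\Big(1+\frac{tH}{n-1}\Big)^{n-1}\leq\ee .
\]
Together with \eqref{muP}, this yields
\begin{equation}\label{nbhd}
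|E_\rho|\leq m+\ee\rho P\leq6m .
\end{equation}

Let $4\leq r\leq\frac12\diam E$, and choose a maximal set $x_1,\dots,x_N\in E$ with mutual distances at least $r$. Since $E$ is connected, it contains a point at distance $2i\rho$ from $x_j$ for every integer $i$ with $0\leq2i\rho\leq r/4$. The balls of radius $\rho$ about these points are disjoint and lie in $E_\rho\cap B_{r/2}(x_j)$. The balls $B_{r/2}(x_j)$ are also disjoint, so \eqref{nbhd} gives $Nr\rho^{n-1}\leq Cm$.

By maximality, $E$ can be partitioned into $N$ sets of diameter at most $2r$. The Cauchy--Schwarz inequality then shows that
\[
M(2r):=\big|\{(x,y)\in E\times E:|x-y|\leq2r\}\big|\geq\frac{m^2}{N}\geq c\,m\,r\rho^{n-1}.
\]
Using \eqref{mean}, $\alpha\leq1$ and $\diam E\geq c\,m^{1/n}$, we conclude that for large $m$,
\[
\frac m\rho\geq2D=\alpha\int_0^\infty\frac{M(t)}{t^{\alpha+1}}\,dt\geq c\,m\rho^{n-1}\int_8^{\diam E}\frac{dt}{t}\geq c\,m\rho^{n-1}\log m .
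\]
Thus $\max\{\mu,1\}^n\geq c\log m$, and the claim follows.
\end{proof}

\section{Existence of local minimizers}\label{sec-ex}
In this section $n\in\{2,3\}$ and $n-2<\alpha<n-1$. We abbreviate
\[
d=n-1,\qquad a=\alpha/2,\qquad\beta=d-a,\qquad s=d-\alpha\in(0,1).
\]
For $\omega,\omega'\in\Sp^d$, let
\[
K_\tau(\omega,\omega')=\big(|\omega-\omega'|^2+4\sinh^2(\tau/2)\big)^{-a}.
\]
Then
\begin{equation}\label{polar}
K(\ee^t\omega-\ee^{t'}\omega')=\ee^{-a(t+t')}K_{t-t'}(\omega,\omega').
\end{equation}
Let $k_\ell(\tau)$ be the eigenvalue of the kernel $K_\tau$ on spherical harmonics of degree $\ell$. We put
\[
k_\ell=k_\ell(0),\qquad J_\ell(h)=(k_1-k_\ell)-\big(k_1(h)-k_\ell(h)\big).
\]
These quantities are estimated in Lemma \ref{lem-sph}. For small $h>0$, consider the shell
\[
E_h=\{r_-<|x|<r_+\},\qquad r_\pm=\ee^{\pm h/2}.
\]

\begin{lem}\label{lem-crit}
For small $h$, the shell $E_h$ is critical for $P+\gamma D$, where $\gamma=\gamma(h)>0$ is continuous in $h$ and
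\begin{equation}\label{gamma}
\lim_{h\to0}\gamma h^2=\frac{2d}{ak_0}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{polar}, the values of $v$ on the two boundary spheres are
\[
v_\pm=\ee^{\pm(n-2a)h/2}\int_0^h\ee^{\mp(n-a)\tau}k_0(\tau)\,d\tau .
\]
Since $k_0(\tau)\to k_0$ as $\tau\to0$, it follows that
\[
v_--v_+=2\int_0^h\sinh\Big((n-a)\tau-\frac{(n-2a)h}2\Big)k_0(\tau)\,d\tau=(ak_0+o(1))h^2 .
\]
The mean curvatures are $\pm d/r_\pm$. Hence $E_h$ is critical exactly when $\gamma(v_--v_+)=2d\cosh(h/2)$, which defines $\gamma$.
\end{proof}

Let $Y$ be a spherical harmonic of degree $\ell$ with $\|Y\|_{L^2}=1$, and let $u=u_\pm Y$ on $\{|x|=r_\pm\}$ with $u_\pm\in\R$. We denote the second variation of $P+\gamma D$ at such a function by $Q_\ell(u_+,u_-)$. Orthogonal harmonics are $Q$-orthogonal, so these binary forms determine $Q$.

\begin{lem}\label{lem-modes}
Let $p=u_++u_-$ and $q=r_+^\beta u_++r_-^\beta u_-$. Then
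\begin{equation}\label{Ql}
\begin{split}
Q_\ell={}&(\ell-1)(\ell+d)\big(r_+^{d-2}u_+^2+r_-^{d-2}u_-^2\big)\\
&+\gamma\big[k_1(h)p^2-(k_1-k_\ell)q^2+2J_\ell(h)u_+u_-\big].
\end{split}
\end{equation}
\end{lem}
\begin{proof}
The gradient term of \eqref{Q} equals $\ell(\ell+d-1)(r_+^{d-2}u_+^2+r_-^{d-2}u_-^2)$. The other local terms are diagonal and do not depend on $\ell$. By \eqref{polar} and $r_+r_-=1$, the nonlocal term equals
\[
\gamma\big[k_\ell\,(r_+^{2\beta}u_+^2+r_-^{2\beta}u_-^2)+2k_\ell(h)u_+u_-\big].
\]
By Lemma \ref{lem-id}, the symmetric matrix of $Q_1$ annihilates $(1,-1)$. So all its entries equal the off-diagonal one, and $Q_1=\gamma k_1(h)p^2$. Adding the difference $Q_\ell-Q_1$ gives \eqref{Ql}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
We verify the hypothesis of Proposition \ref{prop-BC}(iii) for small $h$. Write $|u|^2=u_+^2+u_-^2$.

\smallskip\noindent\textbf{Step 1: large $\ell$.}
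We have $|p-q|\leq Ch|u|$. Hence $p^2-q^2\geq-Ch|q||u|$ and $p^2\leq2q^2+Ch^2|u|^2$. By \eqref{A1} and Young's inequality, for $\ell\geq2$,
\begin{align*}
k_1(h)p^2-(k_1-k_\ell)q^2&=k_\ell q^2+k_1(p^2-q^2)-(k_1-k_1(h))p^2\\
&\geq(c\ell^{-s}-Ch^s)q^2-Ch^2\ell^s|u|^2 .
\end{align*}
If the coefficient of $q^2$ is negative, then $\ell h\geq c$, and therefore $h^sq^2\leq Ch^2\ell^{2-s}|u|^2$. Since $s<1$, the right-hand side is at least $-Ch^2\ell^{2-s}|u|^2$ in all cases. Using \eqref{gamma} and the bound for $J_\ell$ in \eqref{A1}, we find
\[
Q_\ell\geq(c\ell^2-C\ell^{2-s})|u|^2 .
\]
So there is $\ell_0$, independent of small $h$, such that $Q_\ell$ is positive definite for all $\ell\geq\ell_0$.

\smallskip\noindent\textbf{Step 2: $2\leq\ell<\ell_0$.}
Introduce variables $(\xi,z)$ by $u_\pm=\pm z+h\xi/2$. Then $p=h\xi$ and $q/h\to\xi+\beta z$ as $h\to0$. For each fixed $\ell\geq0$, the form $Q_\ell$ in these variables converges to
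\begin{equation}\label{Q0}
Q_\ell^0=2(\ell-1)(\ell+d)z^2+\frac{2d}{ak_0}\big[k_1\xi^2-(k_1-k_\ell)(\xi+\beta z)^2-2j_\ell z^2\big],
\end{equation}
where $j_\ell=\lim_{h\to0}h^{-2}J_\ell(h)$. The coefficient of $\xi^2$ in the bracket is $k_\ell>0$. The minimum over $\xi$ of the first two terms in the bracket is $-\beta^2k_1(k_1/k_\ell-1)z^2$. With $N=\ell-1$, formula \eqref{A2} gives
\[
\min_\xi Q_\ell^0=2z^2\Big[N(N+d+1)-d\beta A_N-\frac{d(1+a)}{2-s}B_N\Big].
\]
The last bracket is positive by Lemma \ref{lem-num}. Thus the finitely many forms $Q_\ell$ with $2\leq\ell<\ell_0$ are positive definite for small $h$.

\smallskip\noindent\textbf{Step 3: $\ell=1$ and $\ell=0$.}
For small $h$ we have $k_1(h)>0$. So $Q_1=\gamma k_1(h)p^2$ is nonnegative and vanishes only on the span of $\nu_1,\dots,\nu_n$.

For $\ell=0$, the condition $\int_\Sigma u=0$ reads $r_+^du_++r_-^du_-=0$, that is, $\xi=-(d+o(1))z$. Inserting $\xi=-dz$, $k_1=ak_0/\beta$ and $j_0=-ak_0/2$ into \eqref{Q0} gives
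\[
Q_0^0=2d(d+\alpha)z^2 .
\]
Hence $Q_0$ is positive on the constraint for small $h$.

\smallskip
By Proposition \ref{prop-BC}(iii), the shell $\gamma^{1/(n+1-\alpha)}E_h$ is a local minimizer of $\E$ for all small $h$. Its volume is continuous in $h$. By \eqref{gamma}, it is comparable to $h^{1-2n/(n+1-\alpha)}$, which tends to infinity as $h\to0$. Therefore every sufficiently large volume occurs.
\end{proof}

\section{Nonexistence of stable drops}\label{sec-non}
We return to the range $n\geq3$, $0<\alpha\leq1$, including the Coulomb case. Let $E$ be a stable drop of large volume $m$, and dilate it by the factor $\mu$. The resulting set $\Omega=\mu E$ is stable for $P+\varepsilon D$, where $\varepsilon=\mu^{-(n+1-\alpha)}$. When working with $\Omega$, we let $\Sigma$, $H$, $A$ and $Q$ refer to $\Omega$. Setting $w(x)=v(x/\mu)/\mu$, we have
\begin{equation}\label{resc}
w=\varepsilon\int_\Omega K(\cdot-y)\,dy,\qquad H=1-w\ \text{ on }\Sigma,\qquad P(\Omega)\leq2|\Omega|,
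\end{equation}
the last inequality by \eqref{muP}. Put $\sigma=\varepsilon^{1/(n-\alpha)}$. By Proposition \ref{prop-mu}, as $m\to\infty$ we have $\varepsilon\to0$, $\sigma\to0$ and $|\Omega|\to\infty$, uniformly over all stable drops.

Splitting the integral for $\nabla w(x)$ at $|x-y|=1/\sigma$ gives
\begin{equation}\label{grad}
|\nabla w|\leq C\varepsilon\sigma^{-(n-1-\alpha)}+\alpha\sigma w\leq C\sigma(1+w).
\end{equation}
So $\log(1+w)$ is $C\sigma$-Lipschitz. In particular, if $w(x)\leq1$ and $\sigma r$ is small, then $w\leq2$ and $|\nabla w|\leq C\sigma$ on $B_r(x)$.

\begin{prop}\label{prop-flat}
For every $\eta\in(0,1)$ there is $m(\eta,n,\alpha)$ such that every stable drop of larger volume $m$ satisfies
\[
\big|\{x\in E:v(x)\leq(1-\eta)\mu\}\big|\leq\eta m .
\]
Consequently $\int_E(\mu-v)\,dx\leq2\eta\mu m$.
\end{prop}
\begin{proof}
Let $G=\{x\in\Omega:w(x)\leq1-\eta\}$, and suppose that $|G|>\eta|\Omega|$. Set
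\[
T=\frac{4(n-1)}\eta,\qquad c_1=\frac{\eta^2}{4(n-1)T},\qquad\Lambda=\frac{4\cdot7^n}{\eta}.
\]
Fix $b>T$ such that $b^{-2}\leq c_1/(2\Lambda)$. These numbers do not depend on $m$, which we take large in terms of them.

\smallskip\noindent\textbf{Step 1: every $x\in G$ satisfies $\dist(x,\Sigma)\leq T$.}
The function $w$ is superharmonic because $\alpha\leq n-2$. By the minimum principle, the component of $\{w<1-\eta/2\}$ that contains $x$ is unbounded. It therefore contains a path from $x$ to the complement of $\Omega$.

If $\dist(x,\Sigma)>T$, this path contains a point $x'\in\Omega$ with $\dist(x',\Sigma)=T$. Let $y\in\Sigma$ be a nearest point to $x'$. Since $B_T(x')\subset\Omega$, we have $H(y)\leq(n-1)/T=\eta/4$. On the other hand, \eqref{resc} and \eqref{grad} give
\[
H(y)\geq\eta/2-C\sigma T>\eta/4,
\]
a contradiction.

\smallskip\noindent\textbf{Step 2: a lower bound for the curvature.}
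Partition $\R^n$ into half-open cubes $W$ of side $b$, and write $jW$ for the concentric cube of side $jb$. By Step 1 and \eqref{grad}, every $x\in G\cap W$ has the form $y-t\nu(y)$, where
\[
y\in\Sigma\cap3W,\qquad0<t\leq T,\qquad t\kappa_i(y)\leq1,\qquad H(y)\geq\eta/2 .
\]
At such points the Jacobian of the normal map is
\[
\prod_i(1-t\kappa_i)\leq\Big(1-\frac{tH}{n-1}\Big)^{n-1}\leq1 .
\]
Thus $|G\cap W|\leq T\,\Ha^{n-1}(\Sigma\cap3W\cap\{H\geq\eta/2\})$. Since $|A|^2\geq H^2/(n-1)$, we obtain
\begin{equation}\label{curv}
\int_{\Sigma\cap3W}|A|^2\geq c_1|G\cap W| .
\end{equation}

\smallskip\noindent\textbf{Step 3: selection of cubes.}
Let $S_W=\Ha^{n-1}(\Sigma\cap7W)$. By \eqref{resc}, $\sum_WS_W\leq2\cdot7^n|\Omega|$. Call $W$ \emph{good} if $|G\cap W|>0$ and $S_W\leq\Lambda|G\cap W|$. The remaining cubes contain at most $\eta|\Omega|/2$ of the volume of $G$. So there are at least $\eta|\Omega|/(2b^n)$ good cubes. For large $m$ we can choose two of them whose enlargements $7W$ are disjoint.

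\smallskip\noindent\textbf{Step 4: each good cube is unstable.}
Let $W$ be good. Then $0<S_W\leq\Lambda b^n$ by \eqref{curv}. By \eqref{grad}, we have $|\nabla w|\leq C\sigma$ on $7W$ and $|H|\leq1$ on $\Sigma\cap7W$. Choose $b^{-1}$-Lipschitz functions $u,\zeta$ with values in $[0,1]$ such that
\[
u=1\text{ on }3W,\quad u=0\text{ outside }5W,\qquad\zeta=1\text{ on }5W,\quad\zeta=0\text{ outside }7W .
\]
Fix $x\in\R^n$, and let $\varrho(y)=(|y-x|^2+\tau^2)^{1/2}$ with $\tau>0$. Then $\dv_\Sigma\big((y-x)/\varrho\big)\geq(n-2)/\varrho$. Apply the tangential divergence theorem to $\zeta\,(y-x)/\varrho$ and let $\tau\to0$. This gives
\[
\int_{\Sigma\cap5W}\frac{d\Ha^{n-1}(y)}{|x-y|}\leq\int_\Sigma\big(|H|\zeta+|\nabla_\Sigma\zeta|\big)\leq2S_W .
\]
As $K(z)\leq1+|z|^{-1}$, the nonlocal term of $Q(u)$ is at most $3\varepsilon S_W^2$. Together with \eqref{curv}, this shows that
\[
Q(u)\leq\Big(b^{-2}+C\sigma+3\varepsilon\Lambda b^n-\frac{c_1}{\Lambda}\Big)S_W<0
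\]
for large $m$. The two cubes of Step 3 now contradict Lemma \ref{lem-two}.

The last assertion follows because $\mu-v\leq\mu$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non}]
Here $\kappa>0$. Propositions \ref{prop-mean} and \ref{prop-flat} show that a stable drop of volume $m>m(\eta,n,\alpha)$ satisfies
\[
\kappa P\leq\int_E(\mu-v)\,dx\leq2\eta\mu m\leq C\eta P .
\]
This is impossible once $\eta$ is fixed with $C\eta<\kappa$. The statement about local minimizers follows from Proposition \ref{prop-BC}(i).
\end{proof}

\section{The Coulomb case}\label{sec-coul}
Throughout this section $(n,\alpha)=(3,1)$. We first prove a pointwise version of Proposition \ref{prop-flat}. It relies on the following classical result \cite{FCS80,dS87,LR89}: if a complete connected two-sided immersed surface of constant mean curvature in $\R^3$ satisfies $\int(|\nabla\phi|^2-|A|^2\phi^2)\geq0$ for all compactly supported $\phi$, then it is a plane.

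\begin{lem}\label{lem-sup}
Along any sequence of stable drops with $m\to\infty$, we have $\mu^{-1}\max H\to0$.
\end{lem}
\begin{proof}
We work with the rescaled drops $\Omega$ of \S\ref{sec-non} and suppress the index of the sequence. Suppose that, along a subsequence, $H(x_1)\geq\eta>0$ at some point $x_1\in\Sigma$. Choose $r\to\infty$ with $\sigma r\to0$ and $10r\leq\diam\Omega$. By \eqref{grad}, eventually $\eta/2\leq H\leq1$ on $\Sigma\cap B_{5r}(x_1)$, and $|\nabla w|\leq C\sigma$ on $B_{5r}(x_1)$.

The sphere $\partial B_{3r}(x_1)$ meets $\Omega$ by Proposition \ref{prop-conn}. It is not contained in $\Omega$. Indeed, in that case a point of $\overline{B_{3r}(x_1)}\setminus\Omega$ farthest from $x_1$ would be a point of $\Sigma$ with $H<0$. Hence there is $x_2\in\Sigma$ with $|x_1-x_2|=3r$.

Fix $j\in\{1,2\}$. Let $y$ maximize $|A(y)|(r-|y-x_j|)$ on $\Sigma\cap\overline{B_r(x_j)}$, and put $\chi=|A(y)|$. Then $\chi\geq|A(x_j)|\geq\eta/3$. Dilate $\Sigma$ about $y$ by the factor $\ch i$. The new surfaces satisfy $|A|=1$ at $y$, and $|A|\leq2$ on balls about $y$ of radius
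\[
\tfrac12\chi\,(r-|y-x_j|)\geq\eta r/6\to\infty .
\]
On these balls the gradient of the mean curvature tends to zero. By Schauder estimates, a subsequence converges locally in $C^2$, as pointed immersed surfaces, to a complete two-sided surface of constant mean curvature which is not a plane.

The limit therefore carries a compactly supported Lipschitz function $\phi\geq0$ with $\int(|\nabla\phi|^2-|A|^2\phi^2)<0$. Transplanting $\phi$ to $\Sigma$ gives a function $u_j\geq0$ supported in $B_r(x_j)$. After the dilation, its support is covered by a bounded number of graphs of bounded size and slope. So the two terms of $Q(u_j)$ that come from the repulsion are $O(\sigma\chi^{-2})$ and $O(\varepsilon\chi^{-3})$, and both tend to zero. Thus eventually $Q(u_1)<0$ and $Q(u_2)<0$, which contradicts Lemma \ref{lem-two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coul}]
(iii) By \eqref{muP} and Proposition \ref{prop-mu},
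\[
P\geq c\mu m\geq c\,m(\log m)^{1/3}.
\]
By \eqref{mean} and Proposition \ref{prop-flat},
\[
0\leq2P-D=3\int_E(\mu-v)\,dx=o(\mu m)=o(P).
\]

(ii) Let $X=x-x_0$ or $X=\pi(x-x_0)$, and suppose that $X\cdot\nu\geq0$ on $\Sigma$. In both cases $\dv_\Sigma X\geq1$ and $\dv X\leq3$. Lemma \ref{lem-sup} and \eqref{muP} give
\[
P\leq\int_\Sigma\dv_\Sigma X=\int_\Sigma H\,X\cdot\nu\leq3m\max_\Sigma H=o(\mu m)=o(P),
\]
which is impossible for large $m$.

(i) Let $E$ be a $\delta$-minimizer of volume $m\geq1$. After decreasing $\delta$ we may assume that $\delta\leq1$. By Proposition \ref{prop-BC}(i), $E$ is a stable drop.

Take a grid of cubes of side $b=(\delta/4)^{1/3}$, and let $\Gamma$ be the union of their faces. By averaging over translations, we can arrange that
\[
\Ha^2(E\cap\Gamma)\leq3m/b,\qquad\Ha^2(\Sigma\cap\Gamma)=0 .
\]
Each cube has volume $\delta/4$. So the cubes meeting $\overline E$ can be collected into at most $4m/\delta+1$ groups whose unions $U_j$ satisfy $|E\cap U_j|\leq\delta/2$.

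Compare $E$ with the union of $E\setminus U_j$ and a ball of volume $|E\cap U_j|$, and send this ball to infinity. These competitors are admissible, and $D(E\setminus U_j)\leq D(E)$. Hence
\[
\Ha^2(\Sigma\cap U_j)\leq\Ha^2(E\cap\partial U_j)+C\delta^{2/3}.
\]
Summing over $j$ yields
\[
P\leq\frac{6m}{b}+C\delta^{2/3}\Big(\frac{4m}{\delta}+1\Big)\leq Cm\delta^{-1/3}.
\]
Comparison with (iii) gives $\delta\leq C/\log m$ for large $m$. Enlarging $C$ and $m_3$ proves (i).
\end{proof}

\begin{rem}\label{rem-shell}
In the Coulomb case, the shell $\{R<|x|<tR\}$ is critical when $\pi R^3(t-1)^2(t+2)=3(t+1)$. A direct computation then gives
\[
\frac DP-2=\frac25\cdot\frac{2t^4+t^3+4t-7}{(t+2)(t^2+1)}>0 .
\]
These shells are unstable by \eqref{mean}. However, $D/P\to2$ as $t\to1$, while the volume tends to infinity. So the conclusions of Theorem \ref{thm-coul}(iii) hold along a family of critical drops, and an extension of Theorem \ref{thm-non} to $(3,1)$ has to detect an instability whose relative size tends to zero.
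\end{rem}

\appendix
\section{The estimates used in Theorem \ref{thm-ex}}
We keep the notation of \S\ref{sec-ex}. Write $(x)_N=x(x+1)\cdots(x+N-1)$ and
\[
A_N=\frac{(d+1-a)_N}{(1+a)_N}-1,\qquad B_N=\frac{(2+a)_N}{(d-a)_N}-1 .
\]

\begin{lem}\label{lem-sph}
For $0<h\leq1$ and $\ell\geq1$,
\begin{equation}\label{A1}
k_\ell\geq c\ell^{-s},\qquad|k_0-k_0(h)|+|k_1-k_1(h)|\leq Ch^s,\qquad|J_\ell(h)|\leq Ch^2\ell^{2-s}.
\end{equation}
The limits $j_\ell=\lim_{h\to0}h^{-2}J_\ell(h)$ exist, and with $N=\ell-1\geq0$,
\begin{equation}\label{A2}
k_1=\frac{ak_0}\beta,\qquad\frac{k_1}{k_\ell}-1=A_N,\qquad j_0=-\frac{ak_0}2,\qquad j_\ell=\frac{a(1+a)k_0}{2(2-s)}B_N .
\end{equation}
\end{lem}
\begin{proof}
Let $Z_\ell$ be the Chebyshev polynomial of degree $\ell$ if $d=1$, and the Legendre polynomial if $d=2$. By the Funk--Hecke formula,
\[
k_\ell(\tau)=\int_{\Sp^d}K_\tau(\omega,\omega')Z_\ell(\omega\cdot\omega')\,d\omega' .
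\]
For $\tau=0$ the value is classical (see \cite{Be93}):
\begin{equation}\label{FH}
k_\ell=2^{d-2a}\pi^{d/2}\,\frac{\Gamma(d/2-a)\,\Gamma(\ell+a)}{\Gamma(a)\,\Gamma(\ell+d-a)},\qquad0<a<d/2 .
\end{equation}
This gives the first estimate in \eqref{A1} and the first two identities in \eqref{A2}.

Put $r=|\omega-\omega'|$. We have $|Z_\ell|\leq1$ on $[-1,1]$, $Z_\ell(1)=1$, and $|Z_\ell'|\leq\ell^2$ by Markov's inequality. Therefore
\[
|Z_1-Z_\ell|\leq\min\{2,\ell^2r^2\}\quad(\ell\geq1),\qquad0\leq K_0-K_h\leq\min\{r^{-\alpha},Ch^2r^{-\alpha-2}\}.
\]
Splitting at $r=h$ gives $\int(K_0-K_h)\leq Ch^s$. Splitting at $r=1/\ell$ gives the bound for
\[
J_\ell(h)=\int(K_0-K_h)(Z_1-Z_\ell).
\]
This proves \eqref{A1}.

By dominated convergence, $j_\ell=a\int r^{-2a-2}(Z_1-Z_\ell)$. For $\ell=0$ we have $Z_1-Z_0=-r^2/2$, so $j_0=-ak_0/2$. For $\ell\geq1$, the integral $\int r^{-2z}(Z_1-Z_\ell)$ is holomorphic for $\operatorname{Re}z<d/2+1$. It equals $k_1-k_\ell$, computed from \eqref{FH} with $z$ in place of $a$, first for $0<z<d/2$ and then by analytic continuation. At $z=a+1$, the expression for $k_1$ becomes $-\frac{(1+a)k_0}{2(2-s)}$, and the ratio $k_\ell/k_1$ becomes $1+B_N$. This gives the last identity in \eqref{A2}.
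\end{proof}

\begin{lem}\label{lem-num}
For every integer $N\geq1$,
\[
N(N+d+1)-d\beta A_N-\frac{d(1+a)}{2-s}B_N>0 .
\]
\end{lem}
\begin{proof}
We have $A_1=s/(1+a)$ and $B_1=(2-s)/\beta$, both positive. For $i\geq0$,
\[
A_{i+1}-A_i=A_1\frac{(d+1-a)_i}{(2+a)_i},\qquad B_{i+1}-B_i=B_1\frac{(2+a)_i}{(d+1-a)_i}.
\]
The first quotient is at most $1$ because $2a>d-1$. Since $a<d/2$, the second is at most
\[
\frac{(d/2+2)_i}{(d/2+1)_i}=\frac{2i+d+2}{d+2}.
\]
Summing over $0\leq i<N$, we see that $A_N/A_1$ and $B_N/B_1$ are both at most $N(N+d+1)/(d+2)$. It is therefore enough to treat $N=1$. In that case the expression equals
\[
d+2-\frac{d\beta s}{1+a}-\frac{d(1+a)}\beta=\frac{s}{\beta(1+a)}\Big[(d+1)(1+a)-d(d-a)^2\Big].
\]
The bracket is strictly increasing for $0\leq a\leq d/2$. At $a=(d-1)/2$ it equals $(d+1)^2(2-d)/4$, which is nonnegative for $d\in\{1,2\}$. Since $a>(d-1)/2$, the bracket is positive.
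\end{proof}

\end{document}
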